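\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Finite parts of homogeneous spectra]{Finitely many eigenvalues determine the spectrum of a homogeneous Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J53; Secondary 53C30, 22E46}

\begin{abstract}
A finite part of the Laplace spectrum is known to determine the rest within certain special classes, such as flat tori and hyperbolic surfaces. We prove this for the class of all closed homogeneous Riemannian manifolds of a given dimension. For every closed Riemannian $n$-manifold $M_0$ there is an integer $N$ such that any homogeneous $n$-manifold sharing the first $N$ eigenvalues with $M_0$ is isospectral to it. No assumption is made on the transitive group, the topology, the volume or the curvature. We also obtain a finiteness theorem for homogeneous manifolds whose eigenvalues lie in a prescribed discrete set.
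\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

We write $\N$, $\Z$, $\R$ and $\C$ for the positive integers, the integers, the real numbers and the complex numbers, and put $i=\sqrt{-1}$. All manifolds are closed and connected. The spectrum $\Spec(M)$ of a Riemannian manifold $M$ is the sequence
\[
0=\lambda_0(M)<\lambda_1(M)\le\lambda_2(M)\le\cdots
\]
of eigenvalues of the Laplacian on functions, repeated according to multiplicity. We call $M$ homogeneous if its isometry group is transitive.

We ask when finitely many eigenvalues determine all the others. Among arbitrary metrics they do not, since in dimension at least three any finite part of the spectrum can be prescribed \cite{CdV}. Let us recall the positive results.

Buser and Courtois \cite{BC} proved that two hyperbolic surfaces of given genus, with injectivity radius bounded below, are isospectral as soon as sufficiently many of their first eigenvalues agree (see also \cite{DW}). For flat tori, finite determination follows from the lattice arguments that give the finiteness of isospectral sets \cite{Wo}. Gordon and Sutton \cite{GS} extended these arguments to compact symmetric spaces. In a given dimension, a lower volume bound and a finite part of the spectrum leave only finitely many such spaces. Gordon, Schueth and Sutton \cite{GSS} showed that finitely many eigenvalues distinguish a bi-invariant metric from the nearby left-invariant metrics of no greater volume. Related rigidity theorems for subgroups of a compact group and for normal homogeneous spaces are due to Larsen \cite{La}, An, Yu and Yu \cite{AYY}, and Yu \cite{Yu}.

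For general homogeneous manifolds the question appears to have remained open. Their eigenvalues are not given by explicit formulas. They admit isospectral deformations \cite{Sc}, and isospectral ones need not be locally isometric \cite{Su} or homeomorphic \cite{AYY}. Moreover a single dimension may contain infinitely many homogeneous spaces, whose invariant metrics can collapse or degenerate to sub-Riemannian ones.

The purpose of this paper is to answer the question for the whole class. Our main result, Theorem \ref{T-main}, is as follows.

\medskip
\noindent\emph{For every Riemannian $n$-manifold $M_0$ there is $N\in\N$ such that each homogeneous Riemannian $n$-manifold $M$ with}
\begin{equation}\label{1-1}
\lambda_m(M)=\lambda_m(M_0)\qquad(1\le m\le N)
\end{equation}
\emph{is isospectral to $M_0$.}
\medskip

The manifold $M_0$ need not be homogeneous. Apart from \eqref{1-1}, only the dimension of $M$ is prescribed, and this cannot be dispensed with (Example \ref{E-sharp}).

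In Section \ref{sec-2} we describe the spectrum of a homogeneous manifold by means of representations. In Section \ref{sec-3} we take a sequence of homogeneous manifolds which share longer and longer parts of a given spectrum, and construct a limit space from their eigenfunctions. In Section \ref{sec-4} we prove some lemmas, which show in particular that the sequence does not collapse. In Section \ref{sec-5} we prove the main result, together with a version in which multiplicities are not prescribed (Theorem \ref{T-set}).

The main point is that the occurrence of a given eigenvalue in a given representation is an algebraic condition on the metric. Hilbert's basis theorem therefore carries infinitely many such conditions from the limit back to a single member of the sequence. A Noetherian argument for a fixed analytic family already underlies \cite{BC}. The comparison with a limiting homogeneous space is used for normal metrics in \cite{Yu}, and maps given by eigenfunctions are a standard tool in spectral convergence \cite{BBG}.

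We add that the proof is by contradiction, and gives no estimate for $N$.

\section{Spectra of homogeneous manifolds}\label{sec-2}

We put $T^k=\R^k/2\pi\Z^k$, and write $e_\chi(t)=e^{i\chi\cdot t}$ for $\chi\in\Z^k$ and $t\in T^k$.

\begin{lemma}\label{L-pres}
Every homogeneous Riemannian $n$-manifold can be written as
\[
M=(G\times T^k)/H,
\]
where $G\times T^k$ acts by isometries, $G$ is a compact simply connected semisimple Lie group (possibly trivial) with $\dim G\le n(n+1)/2$, and the image of $H$ in $T^k$ is finite.
\end{lemma}

\begin{proof}
The identity component of the isometry group has dimension at most $n(n+1)/2$, and is finitely covered by a product $G\times T'$ with $T'$ a torus. Let $T''$ be the image in $T'$ of the identity component of the isotropy group, and let $T^k$ be a subtorus complementary to $T''$. The Lie algebra of $G\times T^k$ and the isotropy algebra together span the Lie algebra of $G\times T'$. Hence $G\times T^k$ is transitive. Its isotropy algebra projects to zero in the Lie algebra of $T^k$.
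\end{proof}

Put $K=H\cap G$. Then $K$ and $H$ have the same Lie algebra $\mathfrak k\subset\mathfrak g$, and
\begin{equation}\label{2-1}
n=k+\dim G/K .
\end{equation}
Identify the tangent space at the base point with an $\mathrm{Ad}(H)$-invariant complement of $\mathfrak k$ in $\mathfrak g\oplus\R^k$. Choose a basis $E_p=(Y_p,Z_p)$ $(1\le p\le n)$ of this complement which is orthonormal for the metric of $M$.

Let $(\pi,V_\pi)$ be a unitary representation of $G$ of finite dimension $d_\pi$. For $\xi\in\R^k$ and $\chi\in\Z^k$ we define
\begin{align}
D_\pi(\xi)&=\sum_{p=1}^n\bigl(\xi\cdot Z_p-i\pi(Y_p)\bigr)^2,\label{2-2}\\
V_\pi(\chi)&=\{v\in V_\pi\mid e_\chi(t)\pi(g)v=v\ \text{ for all }(g,t)\in H\}.\label{2-3}
\end{align}
The operator $D_\pi(\xi)$ is a sum of squares of Hermitian operators. Since $\sum_pE_p^2$ is $\mathrm{Ad}(H)$-invariant, $D_\pi(\xi)$ commutes with $\pi(g)$ for $(g,t)\in H$. Thus it preserves every $V_\pi(\chi)$, whatever $\xi$ is.

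For $v\in V_\pi(\chi)$ and $u\in V_\pi$, the matrix coefficient $e_\chi(t)\langle\pi(g)v,u\rangle$ is a function on $M$. The Laplacian acts on it by replacing $v$ with $D_\pi(\chi)v$ (see \cite{MU}). The Peter--Weyl theorem therefore gives the equality of multisets
\begin{equation}\label{2-4}
\Spec(M)=\bigsqcup_{\pi\in\widehat G}\ \bigsqcup_{\chi\in\Z^k}
d_\pi\cdot\Spec\bigl(D_\pi(\chi)\,|\,V_\pi(\chi)\bigr),
\end{equation}
where $\widehat G$ is the set of irreducible representations and the factor $d_\pi$ means $d_\pi$-fold repetition.

We call $\|v\|_\xi^2=\langle D_\pi(\xi)v,v\rangle$ the energy of $v$. The Leibniz rule and the triangle inequality give
\begin{equation}\label{2-5}
\|v\otimes v'\|_{\xi+\xi'}\le\|v\|_\xi\,|v'|+|v|\,\|v'\|_{\xi'} .
\end{equation}

Fix a bi-invariant metric on $G$, and let $C(\pi)\ge0$ be the Casimir eigenvalue of $\pi\in\widehat G$. The vectors $E_p$ span $\mathfrak g\oplus\R^k$ modulo $\mathfrak k$. Expressing an orthonormal basis of $\mathfrak g\oplus\R^k$ in terms of them, we find a constant $c_M$, independent of $\pi$, $\xi$ and $v$, such that
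\begin{equation}\label{2-6}
\bigl(C(\pi)+|\xi|^2\bigr)|v|^2\le c_M\|v\|_\xi^2
\qquad\text{whenever }\pi(\mathfrak k)v=0 .
\end{equation}

\section{Construction of the limit space}\label{sec-3}

Let $\mu=(\mu_m)_{m\ge0}$ be a non-decreasing sequence with $\mu_0=0$, and put $\nu(\Lambda)=\#\{m\mid\mu_m\le\Lambda\}$. We assume that, as $\Lambda\to\infty$,
\begin{equation}\label{3-1}
\nu(\Lambda)=O(\Lambda^b)\ \text{ for some }b,\qquad
\nu(\Lambda)\ne O(\Lambda^{(n-1)/2}).
\end{equation}
By Weyl's law, the spectrum of any Riemannian $n$-manifold satisfies \eqref{3-1}.

Fix a non-principal ultrafilter $\omega$ on $\N$. The phrase ``for almost all $j$'' means for all $j$ in some member of $\omega$. Limits in $j$ are taken along $\omega$, and a sequence is called bounded if it is bounded on some member of $\omega$. A sequence with finitely many values is constant for almost all $j$.

From here until Theorem \ref{T-seq}, we consider homogeneous $n$-manifolds $M_j$ $(j\in\N)$ such that
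\begin{equation}\label{3-2}
\text{for each }m,\qquad \lambda_m(M_j)=\mu_m\quad\text{for almost all }j .
\end{equation}
There are only finitely many possibilities for $(G,k)$ in Lemma \ref{L-pres}. So we may assume that $M_j=(G\times T^k)/H_j$ with $G$ and $k$ fixed. The objects of Section \ref{sec-2} attached to $M_j$ receive a subscript $j$.

Let ${}^*\Z^k$ be the group of sequences $(\chi_j)$ in $\Z^k$, two of them being identified if they agree for almost all $j$. It is torsion-free. Let $a=[\chi_j]\in{}^*\Z^k$, and list the eigenvalues of $D_{\pi,j}(\chi_j)$ on $V_{\pi,j}(\chi_j)$ in increasing order. They are eigenvalues of $M_j$. Hence, by \eqref{3-2}, each of them either tends to infinity or is constant for almost all $j$.

We denote by $S_\pi(a)$ the multiset of the constant eigenvalues, and call the span of the corresponding eigenvectors the \emph{low subspace} of $V_{\pi,j}(\chi_j)$. Let $W_\pi(a)\subset V_\pi$ be the limit of the low subspaces. Equivalently, $W_\pi(a)$ consists of the limits of the bounded sequences $v_j\in V_{\pi,j}(\chi_j)$ of bounded energy. We have
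\begin{equation}\label{3-3}
\dim W_\pi(a)=\#S_\pi(a).
\end{equation}

\begin{lemma}\label{L-spec}
As multisets,
\begin{equation}\label{3-4}
\mu=\bigsqcup_{\pi\in\widehat G}\ \bigsqcup_{a\in{}^*\Z^k}d_\pi\cdot S_\pi(a).
\end{equation}
For each $\Lambda$ and almost all $j$, the pairs which contribute an eigenvalue $\le\Lambda$ to \eqref{2-4} for $M_j$ are the $j$-th terms of the finitely many pairs $(\pi,a)$ for which $S_\pi(a)$ meets $[0,\Lambda]$.
\end{lemma}

\begin{proof}
For almost all $j$, the sequences $\Spec(M_j)$ and $\mu$ agree in $[0,\Lambda]$. Hence at most $\nu(\Lambda)$ pairs $(\pi,\chi)$ contribute an eigenvalue $\le\Lambda$, and each of them has $d_\pi\le\nu(\Lambda)$. Since $G$ is semisimple, Weyl's dimension formula shows that only finitely many $\pi$ satisfy this inequality.

Number the contributing pairs as $(\pi_j^s,\chi_j^s)$. Their number, and each $\pi_j^s$, are constant for almost all $j$. We thus obtain distinct pairs $(\pi^s,[\chi_j^s])$. Any pair $(\pi,a)$ for which $S_\pi(a)$ meets $[0,\Lambda]$ is one of these, because $\omega$ is an ultrafilter. Both assertions follow.
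\end{proof}

From the second description of $W_\pi(a)$ and from \eqref{2-5}, we have
\begin{equation}\label{3-5}
W_\pi(a)\otimes W_{\pi'}(a')\subset W_{\pi\otimes\pi'}(a+a'),\qquad
\overline{W_\pi(a)}=W_{\bar\pi}(-a).
\end{equation}
Also, every $G$-equivariant linear map $V_\pi\to V_{\pi'}$ sends $W_\pi(a)$ into $W_{\pi'}(a)$. Consequently
\[
A=\{a\mid W_\pi(a)\ne0\text{ for some }\pi\},\qquad
A_0=\{a\mid W_{\mathbf 1}(a)\ne0\}
\]
are subgroups of ${}^*\Z^k$, where $\mathbf 1$ is the trivial representation. Let $T_A$ be the compact group dual to the discrete group $A$, and put $\cG=G\times T_A$. The irreducible representations of $\cG$ are the $\pi\otimes a$ with $\pi\in\widehat G$ and $a\in A$. We realize $\pi\otimes a$ on $V_\pi$.

\begin{theorem}\label{T-limit}
The group $A$ is finitely generated, so that $\cG$ is a compact connected Lie group. There is a closed subgroup $\cH\subset\cG$ such that, for all $\pi\in\widehat G$ and $a\in A$, the space $W_\pi(a)$ is the space of $\cH$-fixed vectors of $\pi\otimes a$.
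\end{theorem}

\begin{proof}
First we show that $A$ has finite rank. Let $a_1,\dots,a_s\in A$ be linearly independent. By \eqref{2-5} there is a constant $c$ with the following property. For $R\in\N$ and integers $0\le m_1,\dots,m_s<R$, some $S_\pi(m_1a_1+\dots+m_sa_s)$ meets $[0,cR^2]$. Then \eqref{3-4} gives $R^s\le\nu(cR^2)$, and so $s\le2b$.

Next we consider $A_0$. The form $q_j(\xi)=\sum_p(\xi\cdot Z_{p,j})^2$ on $\R^k$ is positive definite. For $a=[\chi_j]\in A_0$, the number $q_j(\chi_j)$ equals a constant $q(a)$ for almost all $j$, and $S_{\mathbf 1}(a)=\{q(a)\}$. The function $q$ is a quadratic form on $A_0$, and extends to the finite-dimensional space $A_0\otimes\R$. By \eqref{3-4}, only finitely many $a\in A_0$ have $q(a)$ below any given bound. Hence $A_0$ is discrete in $A_0\otimes\R$, and is finitely generated. The same finiteness, applied to the multiples of $a$, shows that
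\begin{equation}\label{3-6}
q(a)>0\qquad(a\in A_0,\ a\ne0).
\end{equation}

Let $\cH$ be the common stabilizer of all the vectors $w\in W_\pi(a)$, each taken in its representation $\pi\otimes a$. The functions $y\mapsto\langle(\pi\otimes a)(y)w,u\rangle$, with $u\in V_\pi$, separate the points of $\cG/\cH$. By \eqref{3-5} they span a unital algebra which is closed under complex conjugation. This algebra is dense in $C(\cG/\cH)$ by the Stone--Weierstrass theorem. Schur orthogonality now shows that $W_\pi(a)$ contains every $\cH$-fixed vector of $\pi\otimes a$.

Finally, for every $a\in A$ some $W_\pi(a)$ is non-zero, so $\cH\cap T_A$ is trivial. Therefore $\cH$ embeds in $G$, and is a compact Lie group. Its image in $T_A$ is then a compact abelian Lie group. The characters of $T_A$ which are trivial on this image are exactly the elements of $A_0$. Hence the character group of the image is $A/A_0$, and this group is finitely generated. It follows that $A$ is finitely generated.
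\end{proof}

We put
\[
X=\cG/\cH,\qquad L=\cH\cap G,\qquad r=\operatorname{rank}A_0,
\]
and let $T_0$ be the torus dual to $A_0$. As we have just seen, the image of $\cH$ in $T_A$ is the annihilator of $A_0$. Thus there is a natural map $X\to T_0$ whose fibres are the $G$-orbits, and
\begin{equation}\label{3-7}
\dim X=r+\dim G/L .
\end{equation}
The space $W_\pi(a)$ depends only on the coset $a+A_0$. Decomposing the space $V_\pi^L$ of $L$-fixed vectors under the abelian group $\cH/L$, we obtain the orthogonal sum
\begin{equation}\label{3-8}
V_\pi^L=\bigoplus_{a\in A/A_0}W_\pi(a).
\end{equation}

Choose sequences representing the members of a basis of $A$. They define homomorphisms
\[
\varphi_j:A\longrightarrow\Z^k\qquad\text{with}\qquad a=[\varphi_j(a)]\quad(a\in A).
\]
A quadratic form on $A_0$ is determined by finitely many of its values. Hence $q_j\circ\varphi_j=q$ on $A_0$ for almost all $j$. By \eqref{3-6}, $\varphi_j$ is then injective on $A_0$. We discard the remaining indices. Note that $\varphi_j$ need not be injective on $A$.

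\section{Preliminary lemmas}\label{sec-4}

We begin with the algebraic principle mentioned in the introduction.

\begin{lemma}\label{L-transfer}
Let $(z_j)$ be a sequence in a finite-dimensional real vector space. There is $J\in\omega$ such that every complex-valued polynomial which vanishes at $z_j$ for almost all $j$ vanishes at $z_j$ for every $j\in J$.
\end{lemma}

\begin{proof}
The polynomials in question form an ideal, which has finitely many generators by Hilbert's basis theorem. Let $J$ be the set of those $j$ for which all the generators vanish at $z_j$.
\end{proof}

\begin{lemma}\label{L-dim}
We have $\dim X\ge n$.
\end{lemma}

\begin{proof}
Let $z_j$ consist of the vectors $E_{p,j}$, a basis of $\mathfrak k_j$, and the matrix of $\varphi_j$. Take $J$ as in Lemma \ref{L-transfer}, and fix $j_0\in J$.

Let $\pi\in\widehat G$, $a\in A$ and $\lambda\in S_\pi(a)$. For almost all $j$, the linear system
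\[
\pi(\mathfrak k_j)v=0,\qquad D_{\pi,j}(\varphi_j(a))v=\lambda v
\]
has a non-zero solution $v\in V_\pi$. This is expressed by the vanishing of minors, which are polynomials in $z_j$. So the system has a non-zero solution for $j=j_0$ as well. Applying \eqref{2-6} to the single manifold $M_{j_0}$, we get
\begin{equation}\label{4-1}
C(\pi)+|\varphi_{j_0}(a)|^2\le c\lambda ,
\end{equation}
where $c$ is independent of $\pi$, $a$ and $\lambda$.

The map $\varphi_{j_0}$ sends each coset of $A_0$ bijectively onto a translate of a fixed lattice of rank $r$. Hence, for $\Lambda\ge1$, each coset contains at most $c'\Lambda^{r/2}$ elements $a$ with $|\varphi_{j_0}(a)|^2\le c\Lambda$, where $c'$ does not depend on the coset. From \eqref{3-3}, \eqref{3-4}, \eqref{3-8} and \eqref{4-1}, we obtain
\[
\nu(\Lambda)\le c'\Lambda^{r/2}\sum_{C(\pi)\le c\Lambda}d_\pi\dim V_\pi^L .
\]
The last sum counts the eigenvalues $\le c\Lambda$ of $G/L$ with its normal metric. By Weyl's law and \eqref{3-7}, we conclude that $\nu(\Lambda)=O(\Lambda^{(\dim X)/2})$. The lemma now follows from \eqref{3-1}.
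\end{proof}

Let $F_j:G\times T^k\to\cG$ be the identity on $G$ and the dual of $\varphi_j$ on $T^k$. Thus $(\pi\otimes a)\circ F_j=\pi\otimes e_{\varphi_j(a)}$.

\begin{lemma}\label{L-diffeo}
For almost all $j$ there is a diffeomorphism $\Psi_j:M_j\to X$ which is equivariant with respect to $F_j$.
\end{lemma}

\begin{proof}
The closed subgroups of a compact Lie group satisfy the descending chain condition. So there are finitely many vectors $w_s\in W_{\pi_s}(a_s)$ whose common stabilizer is $\cH$. Put $w=(w_s)$, a vector of the representation $U=\bigoplus_s\pi_s\otimes a_s$. We identify $X$ with the orbit $\cG w\subset U$, and give it the induced metric.

Choose $v_{s,j}\in V_{\pi_s,j}(\varphi_j(a_s))$ of bounded energy with $v_{s,j}\to w_s$, and put $v_j=(v_{s,j})$. The map
\[
\Phi_j:M_j\longrightarrow U,\qquad yH_j\longmapsto F_j(y)v_j,
\]
is well defined and equivariant. At every point, the squared Hilbert--Schmidt norm of $d\Phi_j$ is the sum of the energies of the $v_{s,j}$, so it is bounded. The image of $\Phi_j$ lies within distance $|v_j-w|$ of $X$. For almost all $j$ we may therefore compose $\Phi_j$ with the nearest-point projection onto $X$. This gives smooth equivariant maps $\Psi_j:M_j\to X$ with a common Lipschitz constant.

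The group $G$ is transitive on the fibres of $X\to T_0$. The homomorphism $T^k\to T_0$ is onto, because $\varphi_j$ is injective on $A_0$. Hence $G\times T^k$ is transitive on $X$, and $\Psi_j$ is a submersion. By Lemma \ref{L-dim}, we have $\dim X=n$ and $\Psi_j$ is a finite covering. Its Jacobian is constant on $M_j$ by equivariance.

Suppose that the degree of $\Psi_j$ is at least two for almost all $j$. Fix a non-zero smooth function $f$ supported in an embedded open ball of $X$. Let $f_j$ be equal to $f\circ\Psi_j$ on one sheet over this ball, to $-f\circ\Psi_j$ on another sheet, and to zero elsewhere. Normalize $f_j$ in $L^2(M_j)$. Then $f_j$ is orthogonal to $\Psi_j^*L^2(X)$, and its Rayleigh quotient is bounded by a constant $R$ independent of $j$.

Fix $\Lambda>R$, and let $(\pi,a)$ be one of the finitely many pairs for which $S_\pi(a)$ meets $[0,\Lambda]$. The matrix coefficients of the vectors of $W_\pi(a)$ span a finite-dimensional space of smooth functions on $X$. Its pull-back by $\Psi_j$ is spanned by the matrix coefficients of a subspace $W_j'\subset V_{\pi,j}(\varphi_j(a))$ of dimension $\dim W_\pi(a)$. The unit vectors of $W_j'$ have bounded energy, by the Lipschitz bound. Since $W_j'$ and the low subspace have the same dimension, the distance between them tends to zero.

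By Lemma \ref{L-spec}, it follows that the projection of $f_j$ to the eigenspaces with eigenvalue $\le\Lambda$ tends to zero. The Rayleigh quotient of $f_j$ is then at least $\Lambda-o(1)$, which is a contradiction. Hence $\Psi_j$ has degree one for almost all $j$.
\end{proof}

The next lemma describes how $S_\pi(a)$ varies along a coset of $A_0$.

\begin{lemma}\label{L-poly}
Let $\pi\in\widehat G$ and $a\in A$. There are a Hermitian matrix $D^0$ of size $\dim W_\pi(a)$, and a Hermitian matrix $D^1(x)$ depending linearly on $x\in A_0\otimes\R$, such that the polynomial
\begin{equation}\label{4-2}
P_{\pi,a}(\lambda,x)=\det\bigl(\lambda-D^0-D^1(x)-q(x)\bigr)
\end{equation}
has $S_\pi(a+x)$ as its multiset of roots in $\lambda$, for every $x\in A_0$.
\end{lemma}

\begin{proof}
Put $\chi_j=\varphi_j(a)$, and fix $x\in A_0$. For almost all $j$ the character $e_{\varphi_j(x)}$ is trivial on $H_j$, so that $V_{\pi,j}(\chi_j+\varphi_j(x))=V_{\pi,j}(\chi_j)$. By \eqref{2-2},
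\begin{equation}\label{4-3}
D_{\pi,j}(\chi_j+\varphi_j(x))=D_{\pi,j}(\chi_j)+2B_j(x)+q(x),
\end{equation}
where
\[
B_j(x)=\sum_p\bigl(\varphi_j(x)\cdot Z_{p,j}\bigr)\bigl(\chi_j\cdot Z_{p,j}-i\pi(Y_{p,j})\bigr).
\]
The Cauchy--Schwarz inequality gives $|B_j(x)v|\le q(x)^{1/2}\|v\|_{\chi_j}$.

Write \eqref{4-3} in blocks, with respect to the low subspace for $D_{\pi,j}(\chi_j)$ and its orthogonal complement in $V_{\pi,j}(\chi_j)$. The first diagonal block and the off-diagonal blocks are bounded. On unit vectors $v$ of the complement, the quadratic form of \eqref{4-3} is at least $(\|v\|_{\chi_j}-q(x)^{1/2})^2$, which tends to infinity uniformly.

Taking the Schur complement, we see that the bounded eigenvalues of \eqref{4-3} converge to the eigenvalues of the limit of the first block. In orthonormal bases of the low subspaces, chosen independently of $x$, this limit has the form $D^0+D^1(x)+q(x)$ with $D^1$ additive in $x$. This proves the lemma.
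\end{proof}

\section{Determination of the whole spectrum}\label{sec-5}

We now show that almost all $M_j$ have spectrum $\mu$. Discard the indices for which Lemma \ref{L-diffeo} fails, and move the base point of $M_j$ to the point that $\Psi_j$ sends to the base point of $X$. This conjugates $H_j$ and the $E_{p,j}$, and does not change the multisets $S_\pi(a)$. We keep the notation $W_\pi(a)$ for the space of $\cH$-fixed vectors of $\pi\otimes a$.

We now have $H_j=F_j^{-1}(\cH)$. In particular $K_j=L$, and so $r=k$ by \eqref{2-1} and \eqref{3-7}. The image of $H_j$ in $T^k$ is the annihilator of $\varphi_j(A_0)$. Moreover, for $(g,t)\in H_j$, the operator $\pi(g)$ acts on $W_\pi(a)$ as the scalar $e_{\varphi_j(a)}(t)^{-1}$. Hence \eqref{2-3} and \eqref{3-8} give
\begin{equation}\label{5-1}
V_{\pi,j}(\chi)=\bigoplus_{a\in A,\ \varphi_j(a)=\chi}W_\pi(a)\qquad(\chi\in\Z^k).
\end{equation}
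Here each coset of $A_0$ contributes at most once, because $\varphi_j$ is injective on $A_0$.

Choose a basis of $A_0$ and identify $A_0$ with $\Z^k$. The restriction of $\varphi_j$ to $A_0$ becomes an invertible real matrix $\beta_j$, and $q=q_j\circ\beta_j$ is positive definite on $\R^k$. Put
\[
\theta_j=\beta_j^{-1}\varphi_j:A\longrightarrow\R^k,\qquad
\zeta_{l,j}(a)=\exp\bigl(2\pi i\,\theta_j(a)_l\bigr)\quad(1\le l\le k).
\]
Then $\theta_j$ is the identity on $A_0$, and each $\zeta_{l,j}$ is a character of $A/A_0$.

Let $R_{l,j}$ be the operator on $V_\pi^L$ which acts on $W_\pi(a)$ as the scalar $\zeta_{l,j}(a)$. By \eqref{5-1}, the space $V_{\pi,j}(\varphi_j(a))$ is the joint eigenspace of $R_{1,j},\dots,R_{k,j}$ for the eigenvalues $\zeta_{1,j}(a),\dots,\zeta_{k,j}(a)$. In particular the $R_{l,j}$ commute with $D_{\pi,j}(\xi)$ for every $\xi\in\R^k$.

Let $z_j$ consist of the vectors $E_{p,j}$, the matrix $\beta_j$, and the values of $\theta_j$, $\operatorname{Re}\zeta_{l,j}$ and $\operatorname{Im}\zeta_{l,j}$ on a basis of $A$. For each fixed $a$, the quantities $\theta_j(a)$, $\varphi_j(a)$ and $\zeta_{l,j}(a)$ are polynomials in $z_j$. Take $J\in\omega$ as in Lemma \ref{L-transfer}. We proceed in three steps.

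\smallskip
\emph{Step 1: divisibility.} Suppose that $\lambda$ occurs $s$ times in $S_\pi(a)$. For almost all $j$, the system
\[
R_{l,j}v=\zeta_{l,j}(a)v\quad(1\le l\le k),\qquad D_{\pi,j}(\varphi_j(a))v=\lambda v
\]
has at least $s$ independent solutions in $V_\pi^L$. This again is the vanishing of minors, so it holds for every $j\in J$.

Apply this to all the elements of $a+A_0$, and use Lemma \ref{L-poly}. For $j\in J$ and $x\in\theta_j(a)+\Z^k$, we find that, as polynomials in $\lambda$,
\begin{equation}\label{5-2}
P_{\pi,a}\bigl(\lambda,x-\theta_j(a)\bigr)\quad\text{divides}\quad
\det\bigl(\lambda-D_{\pi,j}(\beta_jx)\,|\,V_{\pi,j}(\varphi_j(a))\bigr).
\end{equation}
The divisor is monic in $\lambda$, so the remainder of the division is a polynomial in $\lambda$ and $x$. It vanishes when $x$ lies in a translate of $\Z^k$, and hence it is zero. Thus \eqref{5-2} holds in $\R[\lambda,x]$.

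\smallskip
\emph{Step 2: factorization for a fixed representation.} Fix $\pi\in\widehat G$, and let $a_1,\dots,a_h$ represent the cosets of $A_0$ for which $W_\pi(a)\ne0$.

Let $s\ne s'$. Let $f$ and $f'$ be irreducible factors of $P_{\pi,a_s}$ and $P_{\pi,a_{s'}}$, normalized to be monic in $\lambda$. By \eqref{4-2}, the roots of $f'(\,\cdot\,,x)$ tend to infinity with $|x|$. So $f'$ is not invariant under any non-zero translation of $x$, and the identity $f(\lambda,x)=f'(\lambda,x+y)$ holds for at most one $y\in\R^k$. Consequently $P_{\pi,a_s}(\lambda,x)$ and $P_{\pi,a_{s'}}(\lambda,x+y)$ are coprime for all $y$ outside a finite set.

Suppose that $W_\pi(a_s)$ and $W_\pi(a_{s'})$ lie in the same joint eigenspace of the $R_{l,j}$ for almost all $j$. Then
\[
y_j=\theta_j(a_s)-\theta_j(a_{s'})\in\Z^k=A_0
\]
for almost all $j$. If $y_j$ were equal to a fixed $y$ for almost all $j$, we would have $\varphi_j(a_s-a_{s'}-y)=0$ for almost all $j$. This means that $a_s-a_{s'}=y\in A_0$, which is false. Hence $y_j$ avoids the above finite set for almost all $j$.

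Therefore, for almost all $j$, the divisors in \eqref{5-2} which belong to the same joint eigenspace are pairwise coprime. By \eqref{5-1}, their degrees in $\lambda$ add up to the dimension of that eigenspace. So their product is the whole characteristic polynomial on it. Introducing new variables $u_1,\dots,u_k$ and multiplying over the joint eigenspaces, we obtain
\begin{equation}\label{5-3}
\begin{split}
&\det\Bigl(\lambda-D_{\pi,j}(\beta_jx)-\sum_{l=1}^ku_lR_{l,j}\ \Big|\ V_\pi^L\Bigr)\\
&\qquad=\prod_{s=1}^hP_{\pi,a_s}\Bigl(\lambda-\sum_{l=1}^ku_l\zeta_{l,j}(a_s),\ x-\theta_j(a_s)\Bigr)
\end{split}
\end{equation}
in $\C[\lambda,x,u]$, for almost all $j$.

\smallskip
\emph{Step 3: all representations at once.} The set of indices obtained in Step 2 may depend on $\pi$. However, the coefficients of both sides of \eqref{5-3} are polynomials in $z_j$. By the choice of $J$, the identity \eqref{5-3} therefore holds for every $\pi\in\widehat G$ and every $j\in J$.

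Let $j\in J$ and $\chi\in\Z^k$, and put $x=\beta_j^{-1}\chi$. Both sides of \eqref{5-3} are then products of affine-linear forms in $\lambda$ and $u$. On the left, these forms list the joint eigenvalues of the commuting normal operators $D_{\pi,j}(\chi),R_{1,j},\dots,R_{k,j}$.

We compare the factors in which the coefficient of each $u_l$ is $-\exp(2\pi ix_l)$. On the left they give the eigenvalues of $D_{\pi,j}(\chi)$ on $V_{\pi,j}(\chi)$. On the right they come from those $s$ for which $x-\theta_j(a_s)\in A_0$. For such an $s$, the element $a=a_s+(x-\theta_j(a_s))$ is the unique element of $a_s+A_0$ with $\varphi_j(a)=\chi$, and the corresponding roots form $S_\pi(a)$ by Lemma \ref{L-poly}. Hence
\[
\Spec\bigl(D_{\pi,j}(\chi)\,|\,V_{\pi,j}(\chi)\bigr)
=\bigsqcup_{a\in A,\ \varphi_j(a)=\chi}S_\pi(a).
\]
Substituting this into \eqref{2-4} and comparing with \eqref{3-4}, we get $\Spec(M_j)=\mu$ for all $j\in J$. We have proved the following.

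\begin{theorem}\label{T-seq}
Let $\mu$ satisfy \eqref{3-1}, and let $M_j$ $(j\in\N)$ be homogeneous Riemannian $n$-manifolds satisfying \eqref{3-2}. Then $\Spec(M_j)=\mu$ for almost all $j$.
\end{theorem}

Our main result follows at once.

\begin{theorem}\label{T-main}
Let $M_0$ be a closed connected Riemannian manifold of dimension $n$. There is $N\in\N$ such that every closed connected homogeneous Riemannian manifold $M$ of dimension $n$ with
\[
\lambda_m(M)=\lambda_m(M_0)\qquad(1\le m\le N)
\]
satisfies $\lambda_m(M)=\lambda_m(M_0)$ for all $m$.
\end{theorem}

\begin{proof}
Otherwise, for each $j$ there is a homogeneous $n$-manifold $M_j$ which shares its first $j$ eigenvalues with $M_0$ but is not isospectral to it. The sequence $\mu=\Spec(M_0)$ satisfies \eqref{3-1}, and \eqref{3-2} holds. This contradicts Theorem \ref{T-seq}.
\end{proof}

The theorem of Gordon and Sutton \cite{GS} on symmetric spaces uses the set of eigenvalues without multiplicities. Theorem \ref{T-seq} gives a statement of this kind for all homogeneous manifolds.

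\begin{theorem}\label{T-set}
Let $n\in\N$ and $c\ge1$, and let $\mathcal E\subset(0,\infty)$ have finitely many elements in each bounded interval. There is $N\in\N$ with the following property. The homogeneous Riemannian $n$-manifolds $M$ which satisfy
\begin{equation}\label{5-4}
\lambda_m(M)\in\mathcal E,\qquad c^{-1}m^{2/n}\le\lambda_m(M)\le c\,m^{2/n}\qquad(1\le m\le N)
\end{equation}
have only finitely many different spectra, and all their non-zero eigenvalues lie in $\mathcal E$.
\end{theorem}

\begin{proof}
Let $M_j$ satisfy \eqref{5-4} with $N=j$. For fixed $m$ and $j\ge m$, the number $\lambda_m(M_j)$ takes finitely many values, so it equals some $\mu_m$ for almost all $j$. The sequence $\mu$ satisfies the conditions in \eqref{5-4} for every $m\ge1$, and hence satisfies \eqref{3-1}. By Theorem \ref{T-seq}, almost all $M_j$ have spectrum $\mu$.

If the first assertion failed for every $N$, we could choose the $M_j$ pairwise non-isospectral. If the second failed for every $N$, we could choose each $M_j$ with a non-zero eigenvalue outside $\mathcal E$. Both choices are impossible. Since each assertion persists when $N$ is increased, the theorem follows.
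\end{proof}

\begin{example}\label{E-sym}
Gordon and Sutton \cite{GS} proved that only finitely many compact symmetric spaces have a given spectrum. Together with Theorem \ref{T-main}, this shows that a compact symmetric space is determined up to finitely many possibilities, among the symmetric spaces of its dimension, by finitely many eigenvalues with their multiplicities. No volume bound is required. Likewise, a homogeneous manifold which is determined by its spectrum among homogeneous manifolds is already determined among them by its dimension and finitely many eigenvalues.
\end{example}

\begin{example}\label{E-sharp}
The dimension must be prescribed in Theorem \ref{T-main}. If $M_0$ is homogeneous, then its product with a sufficiently short circle is homogeneous and has the same first $N$ eigenvalues. Taking $M_0$ of dimension $n-1$, we also see that the second condition in \eqref{3-1} cannot be dropped.

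For $n\ge3$, the number $N$ cannot be bounded in terms of the dimension and the volume. Indeed, take two non-isospectral flat $(n-1)$-tori of volume $1/\ell$, and multiply each by a circle of length $\ell$. Keep their shapes fixed and let $\ell$ grow. The two products have volume one and share arbitrarily many initial eigenvalues, but they are not isospectral.
\end{example}

\begin{remark}
The constant of Buser and Courtois \cite{BC} depends only on the genus and a lower bound for the injectivity radius. We have not proved a corresponding uniformity. It would be interesting to know whether, for homogeneous $M_0$, the number $N$ in Theorem \ref{T-main} can be bounded in terms of the dimension and bounds for the curvature, diameter and volume of $M_0$. Our proof also does not cover locally homogeneous manifolds, since Lemma \ref{L-spec} relies on the multiplicities $d_\pi$ produced by a transitive group.
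\end{remark}

\end{document}
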